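\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LE}{\mathit{LE}}
\newcommand{\id}{\mathit{id}}
\newcommand{\Aut}{\mathit{Aut}}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{An entropy threshold for zero Lyapunov exponents of
$\mathit{SL}(2,\R)$ cocycles over generic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We fix a map $A\colon X\to \mathit{SL}(2,\R)$ and ask when its Lyapunov exponent
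vanishes over the generic measure-preserving transformation of $X$.
Bochi and Fayad proved that it does if the distribution of $A$ is rich, a condition
of absolute continuity.
We give a necessary and sufficient condition, valid for all distributions of infinite
Shannon entropy: either the values of $A$ generate a dense semigroup, or the exponent
of the independent random product is already zero.

The entropy hypothesis is optimal. When the entropy is finite, the exponent of almost
every rotation of $A$ is continuous at each dynamics of zero entropy.
The same method proves the Bochi--Fayad conjecture: for $H$ hyperbolic and almost every
$R$, each product of $n$ factors $H$ and $k$ factors $R$ has norm at least
$C^{-k}\rho(H)^n$.
\end{abstract}

\section{Introduction and statement of the results}

We write $\G=\mathit{SL}(2,\R)$. The rotation of angle $\theta$ is $R_\theta$,
the spectral radius is $\rho$, and $\|\cdot\|$ is the Euclidean operator norm.

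Let $(X,\mu)$ be a non-atomic Lebesgue probability space, and give its automorphism
group $\Aut(X,\mu)$ the weak topology.
Fix a measurable map $A\colon X\to\G$ with $\log\|A\|\in L^1(\mu)$, and put $\nu=A_*\mu$.
Our subject is the integrated Lyapunov exponent
$$
\LE(A,T)=\lim_{n\to\infty}\frac1n\int_X\log\|A(T^{n-1}x)\cdots A(x)\|\,d\mu(x),
$$
as a function of $T\in\Aut(X,\mu)$.

Bochi and Fayad \cite{BF} call a measure $\nu$ of bounded support \emph{rich} if there are
$N$ and $\kappa>0$ such that, when $g$ has law $\nu^{*N}$, the laws of $gv$ and $g^{-1}v$
dominate $\kappa$ times Lebesgue measure for every $v\in\P^1$.
Their main theorem \cite[theorem~1]{BF} says that \emph{if $\nu$ is rich then
$\LE(A,T)=0$ for the generic $T$}.
They conjectured that a finitely supported $\nu$ can behave differently, even if it
charges an elliptic matrix.

We show that the dividing line is drawn by entropy.
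Put $\Ent(\nu)=-\sum_g\nu\{g\}\log\nu\{g\}$ if $\nu$ is purely atomic,
and $\Ent(\nu)=\infty$ otherwise.

\subsection{The case of infinite entropy}

Let $\Gamma$ be the smallest closed subsemigroup of $\G$ containing $\pm\id$ and the
support of $\nu$. Let $\lambda(\nu)$ be the Lyapunov exponent of a product of independent
matrices of law $\nu$. The main result is:

\begin{theorem}\label{t.main}
Assume that $\Ent(\nu)=\infty$.
\begin{itemize}
\item[(i)] If $\Gamma=\G$ or $\lambda(\nu)=0$, then $\LE(A,T)=0$ for all $T$ in a
residual subset of $\Aut(X,\mu)$.
\item[(ii)] Otherwise, $\LE(A,T)>0$ for all $T$ in an open and dense subset of $\Aut(X,\mu)$.
\end{itemize}
\end{theorem}

The condition $\Gamma=\G$ depends only on the support of $\nu$. It holds as soon as $\Gamma$
contains an elliptic matrix of infinite order and a matrix that does not commute with it
\cite{BBC}. The measures with $\lambda(\nu)=0$ are listed in \S~\ref{ss.process}.

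A rich measure is never purely atomic, so theorem~\ref{t.main} applies to it (and it
necessarily falls under (i)). The theorem also applies to unbounded maps, to maps with
countably many values, and to non-atomic measures on sets of box dimension zero.
None of these is rich.

Informally, the proof of (i) goes as follows. To cancel a long power of a hyperbolic matrix
$H$, we must keep a given direction near the repelling direction of $H$ for a long time.
This consumes information at a fixed rate. The information has to be supplied by the other
matrices, which may only be used with small frequency. If the entropy is infinite, an
arbitrarily small frequency carries enough of it.

\subsection{The case of finite entropy}

\begin{theorem}\label{t.finite}
Assume that $\Ent(\nu)<\infty$. For every $\theta$ outside a set of Hausdorff dimension zero,
the function $T\mapsto\LE(R_\theta A,T)$ is continuous at each $T$ of zero entropy.
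If in addition some product of essential values of $R_\theta A$ is hyperbolic, then this
function is positive on an open and dense subset of $\Aut(X,\mu)$.
\end{theorem}

Hence \emph{theorem~\ref{t.main}(i) fails for every non-trivial probability vector of finite
entropy}. Indeed, let $A$ take distinct, bounded, positive diagonal values with the given
probabilities, one of them being $\id$. If $\theta$ is small, non-exceptional and
incommensurable with $\pi$, then $R_\theta A$ has $\Gamma=\G$ and a generically positive
exponent. The exceptional set in theorem~\ref{t.finite} cannot be dropped, by
\cite[theorem~7]{BF}.

\medskip

The \emph{Bochi--Fayad conjecture} (see \cite[\S~5.3]{BF} and \cite{BM,M}) states that
for almost every pair $(H,R)$, with $H$ hyperbolic and $R$ elliptic, all products in which $R$
has small enough frequency grow exponentially.
For products of length $n$, Fayad and Krikorian \cite{FK} could allow $n^\alpha$ factors $R$,
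with $\alpha<1/2$. The best result we know of is due to Avila and Roblin \cite{AR}, who allow
$o(n/(\log n\log\log n))$ factors. Models in which $H$ has rank one are treated in
\cite{ASU,M}. We prove the conjecture in a stronger form:

\begin{theorem}\label{t.conj}
Let $H,B\in\G$, with $H$ hyperbolic. For every $\theta$ outside a set of Hausdorff dimension
zero there is $C>1$ such that every product $W$ of $n$ factors $H$ and $k$ factors
$R=R_\theta B$, in any order, satisfies
$$
\|W\|\ge C^{-k}\rho(H)^n .
$$
In particular this holds for Haar almost every $R\in\G$.
\end{theorem}

Bochi and Morris \cite{BM} showed that the conjecture has the following consequence, which is
now unconditional: the lower spectral radius is discontinuous on a set of pairs of
$2\times2$ matrices of positive Lebesgue measure.

\subsection{The Lipschitz case}

The next dichotomy was obtained for $C^1$ maps in \cite[theorem~2]{BF}.
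Theorems~\ref{t.main} and~\ref{t.finite} show how much regularity it needs.

\begin{corol}\label{c.lip}
Let $X$ be a compact connected manifold with a volume measure $\mu$, and let $A$ be Lipschitz.
Then either some closed interval $I\subsetneq\P^1$ (possibly a point) satisfies
$A(x)I\subset I$ for all $x$, or $\LE(A,T)=0$ for the generic $T$.
For each $\alpha<1$, this is false for some $\alpha$-H\"older map $A\colon[0,1]\to\G$.
\end{corol}

\subsection{Structure of the paper}

Parts (i) and (ii) of theorem~\ref{t.main} are proved in sections~\ref{s.zero}
and~\ref{s.positive}. Section~\ref{s.discrete} contains the proofs of
theorems~\ref{t.finite} and~\ref{t.conj}, and can be read right after \S~\ref{ss.process}.
Corollary~\ref{c.lip} is deduced in section~\ref{s.apply}.
Two technical lemmas are left to the appendix.

\section{Proof of theorem~\ref{t.main}(i)}\label{s.zero}

These are the steps.
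\begin{itemize}
\item In \S~\ref{ss.process} we replace automorphisms by stationary processes.
\item In \S~\ref{ss.existence} we state the key proposition, which says that the powers of
any matrix can be cancelled at a negligible price. It is proved in
\S\S~\ref{ss.tree}--\ref{ss.construction}.
\item In \S~\ref{ss.end} we pass from prices to frequencies by convex duality, and conclude.
\end{itemize}

\subsection{Stationary processes}\label{ss.process}

We may take $X=[0,1]$ with Lebesgue measure. The weak topology is then given by the distance
$\int|S-T|\,d\mu$. Let $\cM$ be the space of probabilities on $X^\Z$ that are invariant under
the shift $\sigma$ and have one-dimensional marginal $\mu$, with the weak-$*$ topology.
For $m\in\cM$ put
$$
\Lambda_k(m)=\frac1k\int\log\|A(x_{k-1})\cdots A(x_0)\|\,dm,
\qquad \LE(m)=\inf_k\Lambda_k(m)=\lim_k\Lambda_k(m).
$$
Since the marginal is fixed, Lusin's theorem and uniform integrability show that $\Lambda_k$
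is continuous. So $\LE$ is upper semicontinuous on $\cM$.
Let $m_T$ be the law of $(T^nx)_{n\in\Z}$. Then $\LE(m_T)=\LE(A,T)$.

\begin{lemma}\label{l.process}
The map $T\mapsto m_T$ is a homeomorphism onto a dense subset of $\cM$.
\end{lemma}

\begin{proof}
It is continuous because $\Aut(X,\mu)$ is a topological group. Its inverse is continuous by
Lusin's theorem, because $\int|S-T|\,d\mu=\int|x_1-Tx_0|\,dm_S$.
For density we use a device from \cite[\S~2.1]{BF}. Given $m$, choose an isomorphism
$P\colon(X^\Z,m)\to(X,\mu)$ that sends $\{x_0\in I\}$ onto $I$ for each dyadic interval $I$ of
length $2^{-n}$. Then $T=P\sigma P^{-1}$ satisfies $|T^jP(x)-x_j|\le2^{-n}$ for all $j$.
\end{proof}

Call $\Gamma$ \emph{elementary} in the following cases, where the stated facts are standard:
\begin{itemize}
\item[(a)] $\Gamma$ is compact. Then $\LE\equiv0$.
\item[(b)] $\Gamma$ fixes the direction of a unit vector $v$. Then
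$\LE(A,T)\ge\lambda(\nu)=\left|\int\log\|Av\|\,d\mu\right|$, with equality for ergodic $T$.
\item[(c)] $\Gamma$ preserves a pair of directions, and some element exchanges them.
Then $\lambda(\nu)=0$.
\end{itemize}
If $\Gamma$ is not elementary then $\lambda(\nu)>0$, by Furstenberg's theorem \cite{F}.
The generic $T$ is ergodic \cite{H}, so theorem~\ref{t.main} holds in cases (a) and (b).
For part (i) it remains to treat case (c) and the case $\Gamma=\G$.

\subsection{Cancellation at a negligible price}\label{ss.existence}

An \emph{alphabet} is a countable set $\Sigma\subset\G$ whose products (\emph{words}) are dense
in $\G/\{\pm\id\}$, together with a \emph{price} $\phi(g)\ge1+\log\|g\|$ for each $g\in\Sigma$.
The price of a word is the sum of the prices of its letters.

\begin{prop}\label{p.key}
Assume that $\sum_{g\in\Sigma}e^{-s\phi(g)}=\infty$ for every $s>0$.
Given $H\in\G$ and $\eps>0$, there is a product $W$ of some number $n\ge1$ of factors $H$,
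and of letters of total price less than $\eps n$, such that $\log\|W\|<\eps n$.
\end{prop}

If $H$ is not hyperbolic, take $W=H^n$. Otherwise let $\G$ act on $\P^1=\R\cup\{\infty\}$ by
M\"obius maps. After conjugating, and multiplying $\phi$ by a constant, we have $H(z)=\beta z$
with $0<\beta<1$. We may add $H$ to $\Sigma$, since we are free to pay for some of its copies.
Until the end of \S~\ref{ss.construction}, the constants $C$, $C_i$ and those implied by
$O(\cdot)$ and $\asymp$ depend only on $\Sigma$, $\phi$ and $H$.

A \emph{block} is a M\"obius map $f$ with $f([-4,4])\subset[-2,2]$. Products of blocks are
blocks. A block has no pole in $[-4,4]$, so $|f''/f'|\le1$ on $[-2,2]$.
Hence, if a factor $f$ in a product $\Psi$ of blocks is replaced by a block $\tilde f$, then
$\log\Psi'$ changes on $[-2,2]$ by at most
\begin{equation}\label{e.replace}
\sup_{[-2,2]}\big(|f-\tilde f|+|\log f'-\log\tilde f'|\big).
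\end{equation}

The first tool is the covering argument that underlies blenders \cite{BD}.

\begin{lemma}\label{l.steer}
Let $M\in\G$, $x\in[-1,1]$ and $0<r\le\frac12\|M\|^{-4}$. There is a word $B$ of price
$O(\log(1/r))$ such that $f=MB$ satisfies
$$
x\in f([-\tfrac12,\tfrac12])\qquad\text{and}\qquad r/C\le f'\le r/8\ \text{ on }[-4,4].
$$
In particular $f([-4,4])\subset[x-r,x+r]$, and $f$ is a block.
\end{lemma}

\begin{proof}
Choose words $f_j$, for $|j|\le10$, very close to the maps $z\mapsto j/20+z/10$. They contract
$[-5,5]$ into $[-2,2]$, and their images of $[-\frac12,\frac12]$ cover $[-\frac12,\frac12]$.
Choose also finitely many words $h$ whose images of $[-\frac12,\frac12]$ cover $\P^1$.
By induction we find $B_k=hf_{j_1}\cdots f_{j_k}$ with $M^{-1}x\in B_k([-\frac12,\frac12])$.

Use the angular metric on $\P^1$. The maps $B_k\colon[-4,4]\to\P^1$ have bounded distortion.
Their derivatives $d_k$ at $0$ decay exponentially, and $d_{k+1}\asymp d_k$.
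On the $C^{-1}\|M\|^{-2}$-neighborhood of $M^{-1}x$, the map $M$ has bounded distortion, and
its derivative $d$ lies between $C^{-1}\|M\|^{-2}$ and $C\|M\|^2$.
Take the first $k$ for which $d\,d_k$ is less than a small constant times $r$.
Since $r/d=O(\|M\|^{-2})$, the interval $B_k([-4,4])$ lies in that neighborhood.
So $B=B_k$ works.
\end{proof}

The second tool prescribes a derivative with high precision. Fix words $h_1,h_2,h_3$ such that
the points $z_j=h_j^{-1}(\infty)$ are distinct and lie in $[-\frac12,\frac12]$.

\begin{lemma}\label{l.deriv}
There is $C_1>0$ with the following property. For large $Q$, $x\in[-1,1]$, $j\in\{1,2,3\}$ and
$c\ge Q^{C_1}$, there is a word $V$ of price $O(\log c)$ such that $\zeta=V^{-1}(x)$ satisfies
$$
\zeta=z_j+O(Q^{-2}),\qquad V'(\zeta)=c\,(1+O(Q^{-2})).
$$
\end{lemma}

\begin{proof}
Apply lemma~\ref{l.vector}, with $\eta=Q^{-2}$, to the alphabet $\Sigma^{-1}$ and the letter
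$H^{-1}$, whose expanding direction is $\infty$. After composing with $h_j^{-1}$ we get a word
$V^{-1}$ in $\Sigma^{-1}$ that sends the vector $(x,1)$ to $\pm\sqrt c\,((z_j,1)+O(Q^{-2}))$.
\end{proof}

\subsection{A tree of cheap words}\label{ss.tree}

For $\gamma,\tilde\gamma\in\G$ near the identity, put
$|\gamma-\tilde\gamma|=\max_j|\gamma z_j-\tilde\gamma z_j|$.
This is comparable to the Riemannian distance.

\begin{lemma}\label{l.tree}
Let $b,K\ge1$ and $L\ge12$ be integers. Under the hypothesis of proposition~\ref{p.key},
there are arbitrarily large numbers $Q=q^L$ for which we can find a matrix $g_0$ with
$\|g_0\|\le Q$, a point $z_*\in\{z_1,z_2,z_3\}$, a number $a\in[Q^{-C_1-2},Q^{-C_1-1}]$ and a
finite set $F\subset\G$ with the following properties.
\begin{enumerate}
\item We have $\log_2|F|\le q^{1/4}$. Each $\gamma\in F$ is within $Q^{-b-C_1-4}$ of the
identity, and $\gamma g_0$ is a word of price at most $\log Q$.
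\item For distinct $\gamma,\tilde\gamma\in F$ there is an integer $l$ such that
$$
aQ^{-l}\le|\gamma z_*-\tilde\gamma z_*|\le|\gamma-\tilde\gamma|\le q^2aQ^{-l}.
$$
Hence $|\gamma-\tilde\gamma|\le q^2aQ^{-l}$ is an equivalence relation on $F$. Its classes
form a partition $\cP_l$, which is refined by $\cP_{l+1}$ and is trivial for $l\le b$.
\item Put $I_l(\gamma)=\log(|\cP_l(\gamma)|/|\cP_{l+1}(\gamma)|)$. For $\gamma$ uniform in $F$,
$$
\sum_l\E\min(I_l,4\log Q)\ge K\log Q .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be a right-invariant Riemannian distance on $\G$. Left multiplication by $g$ distorts
it by a factor $O(\|g\|^2)$. The \emph{scales seen} by a point $g$ of a set $E$ are the
integers $\lfloor\log d(g,g')\rfloor$, for $g'\in E$, $g'\ne g$.
Let $K'$ be an integer, large in terms of $b,K,L$.

\emph{Claim: for arbitrarily large $Q$ there is a set $E$ of $\lceil Q^{K'}\rceil$ matrices,
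each of which is a word of price at most $\log Q$ and sees at most $Q^2$ scales.}

Put $M=2K'$. By hypothesis there are arbitrarily large $t$ such that at least $e^{K'Mt}$
letters have price at most $t$. Put $Q=e^{Mt}$ and take $\lceil Q^{K'}\rceil$ of these letters.
We are done unless one of them, $g$, sees more than $Q^2$ scales.
In that case select letters $g_1,\dots,g_J$ among them, with $J=M\lceil\sqrt Q\rceil$, such
that $\delta_j=d(g,g_j)$ satisfies $0<\delta_{j+1}\le Q^{-6}\delta_j$.
Split the indices into $M$ consecutive groups of equal size, and form all products
$g_{j_1}\cdots g_{j_M}$ with $j_i$ in the $i$-th group. There are at least $Q^{K'}$ of them.
Given two, let $j$ be the least index that occurs in only one. Changing one factor at a time,
we see that their distance lies between $Q^{-3}\delta_j$ and $Q^3\delta_j$.
So the products are distinct, and they see $O(J\log Q)\le Q^2$ scales. The claim follows.

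The set $E$ lies within distance $O(\log Q)$ of the identity. So it is covered by $Q^{O(b)}$
balls of radius $Q^{-b-C_1-5}$. Keep the most populated ball, choose $g_0\in E$ in it, and
multiply on the right by $g_0^{-1}$. Then apply lemma~\ref{l.ramsey} in the coordinates
$(\gamma z_j)_j$. We obtain a set $F$ with properties 1 and 2, and $|F|\ge Q^{2K}$.
(The number $a$ matters only up to powers of $Q$.)

A class of $\cP_l$ splits into at most $q^2+1$ classes of $\cP_{l+1}$. So, conditionally on a
class that splits, $I_l>4\log Q$ has probability at most $(q^2+1)Q^{-4}$.
For each $\gamma$, the class $\cP_l(\gamma)$ splits for at most $Q^2$ values of $l$, by the
claim. Hence with probability at least $1/2$ we have $I_l\le4\log Q$ for all $l$.
Since $\sum_lI_l=\log|F|$, property 3 follows.
\end{proof}

We give each class a \emph{representative}. A singleton represents itself, and any other class
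of $\cP_l$ inherits the representative of one of its largest subclasses in $\cP_{l+1}$.
The descent from $\cP_l(\gamma)$ to $\cP_{l+1}(\gamma)$ is a \emph{jump} if the representative
changes. A jump at least halves the class. So each $\gamma$ makes at most $D=\log_2|F|$ jumps.

\subsection{A linear model}\label{ss.model}

Let $0<\kappa\le1/(4b)$, with $\kappa K\ge12$. Label the integers $i\ge0$ independently by
$1$, $2$, $0$, with probabilities $\kappa$, $\kappa$, $1-2\kappa$.
Call $i$ a \emph{switch of family $e\in\{1,2\}$} if its label is $e$ and none of
$i-1,\dots,i-b+1$ has a non-zero label.
To each switch attach independently a uniform element $\gamma_i\in F$ and a number
$U_i\in[1,2]$ with the symmetric triangular density. Put
$$
c_i=U_i\,q^{-5}a^{-1}Q^{-i}.
$$
During \emph{period} $n\ge i$, switch $i$ descends from $\cP_{n-i}(\gamma_i)$ to
$\cP_{n-i+1}(\gamma_i)$. If $\gamma$ and $\tilde\gamma$ are the old and new representatives,
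its \emph{displacement} is $Q^nc_i(\tilde\gamma z_*-\gamma z_*)$.
By property 2,
\begin{equation}\label{e.size}
Q^nc_i|\tilde\gamma-\gamma|\le2q^{-3},
\end{equation}
and the displacements for two different subclasses differ by at least $U_iq^{-5}$.

In the rest of this subsection we consider one family. Let $Y_n$ be the sum of its
displacements in period $n$. A switch becomes \emph{frozen}, for good, when it jumps in a
period in which more than $q$ switches of the family jump. (It still goes on descending.)
A period is \emph{spoiled} if a frozen switch jumps in it. This includes all periods with more
than $q$ jumps.

Let $\chi$ be an independent variable, uniform in $[0,Q^{-2}]$. Let $\varphi$ be the density of
$Y_n+\chi$, conditioned on the labels, the $U_i$ and the descents before period $n$.
Let $\bar\varphi$ be obtained by averaging $\varphi$ on the intervals of the grid $q^{-9}\Z$.
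Fix $n_0$ such that $\cP_{n_0}$ consists of singletons.

\begin{lemma}\label{l.model}
Let $n\ge n_0$. Period $n$ is spoiled with probability $O(q^{-1/4})$, and
$$
\E\|\varphi-\bar\varphi\|_1=O\big(b/(\kappa K)+q^{-1/4}\big).
$$
\end{lemma}

\begin{proof}
In any period, different switches are at different levels. So, given the labels, the expected
number of jumps in the period is at most $D$. Given $\gamma_i$, each of the at most $D$ jumps
of switch $i$ freezes it with probability at most $D/(q-1)$. Hence period $n$ is spoiled with
probability at most $D^3/(q-1)$.

Let $Z=\sum_i\min(I_{n-i}(\gamma_i),4\log Q)$, the sum being over the switches of the family.
Each $i$ is such a switch with probability at least $\kappa/2$. So property~3 gives
$\E Z\ge\frac12\kappa K\log Q\ge6\log Q$.
Terms whose indices differ by at least $b$ are independent, so the variance of $Z$ is at most
$8b\log Q\cdot\E Z$. Therefore $Z<3\log Q$ has probability $O(b/(\kappa K))$.

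Condition on the labels and on the earlier descents; these are independent of the $U_i$.
Let $\omega$ run over the possible joint descents in period $n$, with probabilities $p_\omega$.
Call $\omega$ \emph{good} if it has at most $q$ jumps and $Z\ge3\log Q$.
Then $p_\omega\le Q^{-3}$ and $|Y_n(\omega)|\le2q^{-2}$.
By the estimates above, it suffices to treat the part $\varphi_0$ of $\varphi$ that comes from
good outcomes.

We use a second moment argument, as is usual for sums with random multipliers (compare
\cite{PSS}). If $\omega\ne\omega'$, then $Y_n(\omega)-Y_n(\omega')$ is a linear form in the
$U_i$ with some coefficient of size at least $q^{-5}$. The Fourier transform of the triangular
density decays quadratically. Averaging over the $U_i$, we get
$$
\E\Big|\sum_{\omega\text{ good}}p_\omega e^{itY_n(\omega)}\Big|^2\le Q^{-3}+Cq^{10}t^{-2}.
$$
Also $\|\varphi_0-\bar\varphi_0\|_2\le\sup_{|s|\le q^{-9}}\|\varphi_0-\varphi_0(\cdot+s)\|_2$.
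The density of $\chi$ has $L^2$ norm $Q$, so Plancherel's formula gives
$$
\E\|\varphi_0-\bar\varphi_0\|_2^2\le CQ^{-1}+C\int q^{10}t^{-2}\min(1,q^{-18}t^2)\,dt=O(q).
$$
Both functions are supported in $[-3q^{-2},3q^{-2}]$. By the Cauchy--Schwarz inequality,
$\E\|\varphi_0-\bar\varphi_0\|_1=O(q^{-1/2})$.
\end{proof}

\subsection{Proof of proposition~\ref{p.key}}\label{ss.construction}

The integer $b$ will be a large constant. After it we choose $L$ and $1/\kappa$ large, then $K$,
and finally $q$.

Draw the labels and the numbers $U_i$. Put $y=z_1$. Starting from the identity at time $0$, we
build a random product of blocks $\Phi$ which satisfies, at the beginning of period $n$,
\begin{equation}\label{e.invariant}
y\in\Phi([-\tfrac12,\tfrac12]),\qquad\Phi'\asymp Q^{-n}\ \text{ on }[-2,2].
\end{equation}
For each switch $i$, the periods $i,\dots,i+b-1$ are treated as a single step, which appends a
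block $V\gamma g_0B$ with $\gamma\in F$. Whenever this switch later jumps and is not frozen, we
\emph{update} the block: $\gamma$ is replaced by the new representative.
The other periods are called \emph{ordinary}.

In each period, and conditionally on the whole past, the descents of each family will have the
law prescribed in \S~\ref{ss.model}. So lemma~\ref{l.model} holds for each family separately.
The point is that we may couple the two families as we like.

\paragraph{The effect of updates.}
We will check that an update $\gamma\mapsto\tilde\gamma$ of switch $i$ changes $\log\Phi'$ on
$[-2,2]$ by $O(Q^{-2})$, and changes $\Phi(z)$, for every $z\in[-2,2]$, by
\begin{equation}\label{e.linear}
c_i(\tilde\gamma z_*-\gamma z_*)+O\big(Q^{-2}c_i|\tilde\gamma-\gamma|\big).
\end{equation}
There are at most $2q$ updates in period $n$. By \eqref{e.size}, together they move $\Phi$ by
$O(q^{-2}Q^{-n})$. So after the updates of one step we still have $\Phi'\asymp Q^{-n}$, where $n$
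is the first period of the step, and $\Phi^{-1}(y)\in[-1,1]$.

\paragraph{Inserting a switch.}
Let $i$ be a switch. Draw the descents of periods $i,\dots,i+b-1$, independently for the two
families, and perform the updates. They concern only earlier switches. Call the resulting word
$\Psi$, and let $x=\Psi^{-1}(y)$. Since $c_i/\Psi'(x)\asymp q^{-5}a^{-1}$,
lemma~\ref{l.deriv} gives a word $V$ of price $O(\log Q)$ such that
$$
\zeta=V^{-1}(x)=z_*+O(Q^{-2}),\qquad(\Psi V)'(\zeta)=c_i(1+O(Q^{-2})).
$$
Let $\gamma$ be the representative of $F$, and $M=V\gamma g_0$. Then $\|M\|\le Q^{O(1)}$,
independently of $b$. If $b$ is large, lemma~\ref{l.steer} applies to $M$, $x$ and
$r=Q^{-i-b}/\Psi'(0)\asymp Q^{-b}$, and gives a word $B$.
The new word $\Phi=\Psi V\gamma g_0B$ satisfies \eqref{e.invariant} at time $i+b$.
The price of this step is $O(b\log Q)$, whatever value $\gamma$ takes later.

We now check the assertions about updates for this switch.
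There is $C_2\ge2$, independent of $b$, such that $|V'|+|V''/V'|\le Q^{C_2-2}$ on
$J=[\zeta-Q^{-C_2},\zeta+Q^{-C_2}]$.
We have $\gamma g_0B([-4,4])\subset V^{-1}([x-r,x+r])$, and $F$ is within $Q^{-b}$ of the
identity. So, for $b$ large, $J$ contains $g_0B([-4,4])$ and all its images under $F$.
It follows that $V\gamma g_0B$ is a block for every $\gamma\in F$, and that this block and the
logarithm of its derivative are $O(Q^{C_2})$-Lipschitz functions of $\gamma$.
If $b\ge C_2+2$, the assertion about $\log\Phi'$ follows from \eqref{e.replace}.

From time $i+b$ on, an earlier switch $i'$ is updated only within one class of $\cP_{i+b-i'}$,
whose diameter is at most $Q^{-b-(i-i')}$. Summing \eqref{e.replace} over $i'$, we see that
$\log\Psi'$ stays forever within $O(Q^{-2})$ of its present value. Therefore, at all later times,
$$
(\Psi V)'=c_i(1+O(Q^{-2}))\quad\text{on }J.
$$
At any such time $\Phi(z)=\Psi V(\gamma w)$, where $w\in g_0B([-2,2])$ does not depend on
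$\gamma$. As $w=z_*+O(Q^{-2})$, we have
$\tilde\gamma w-\gamma w=\tilde\gamma z_*-\gamma z_*+O(Q^{-2}|\tilde\gamma-\gamma|)$.
The mean value theorem gives \eqref{e.linear}.

\paragraph{An ordinary period.}
Let $f$ run over the words given by lemma~\ref{l.steer} for $M=\id$, $r=q^{-11}$ and
$x\in[-1,1]$. Their price is $O(\log q)$. By \eqref{e.invariant}, the numbers
$$
\tau(f)=Q^n\big(y-\Phi(f(0))\big)
$$
are $q^{-10}$-dense in $[-2/q,2/q]$. We try to make the total displacement $Y_n^1+Y_n^2$ of the
two families land on one of them.

A variable of density $\bar\varphi^e$ can be written $\bar Y^e=a_e+v_e$, where
$a_e\in q^{-9}\Z$, and $v_e$ is uniform in $[0,q^{-9})$ and independent of $a_e$.
Draw $a_1$, $a_2$ and $v_1$ independently. If $|a_1+a_2|\le1/q$, choose $f$, as a function of
$a_1+a_2$, with
$$
|\tau(f)-a_1-a_2-q^{-9}|\le q^{-10}.
$$
Otherwise take a fixed $f$. Define $v_2\equiv\tau(f)-v_1\pmod{q^{-9}}$.
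Then each $\bar Y^e$ has the right law. Moreover, if $|a_1+a_2|\le1/q$, then
$\bar Y^1+\bar Y^2=\tau(f)$ with probability at least $1-1/q$.
Next couple $Y^e_n+\chi^e$ with $\bar Y^e$ so that they differ with probability at most
$\|\varphi^e-\bar\varphi^e\|_1$. Draw the descents of family $e$ from their conditional law given
$Y_n^e+\chi^e$, and perform the updates. Call the resulting word $\Psi$.

The period is a \emph{success} if it is spoiled for neither family and
$|Y_n^1+Y_n^2-\tau(f)|\le2Q^{-2}$. In an unspoiled period $|Y^e_n|\le2q^{-2}$.
So, by lemma~\ref{l.model}, the probability that a period $n\ge n_0$ is ordinary and is not a
success is
$$
O\big(b/(\kappa K)+q^{-1/4}\big).
$$

In case of success, \eqref{e.size} and \eqref{e.linear} give $\Psi f(0)=y+O(Q^{-n-2})$.
We take $\Psi fH^k$ as the new word, where $k$ is least with $(\Psi fH^k)'(0)\le Q^{-n-1}$.
It satisfies \eqref{e.invariant} at time $n+1$. The factor $H^k$ is free, so we have paid only
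$O(\log q)=O(L^{-1}\log Q)$.

In case of failure, we append to $\Psi$ the word given by lemma~\ref{l.steer} for $M=\id$,
$x=\Psi^{-1}(y)$ and $r=Q^{-n-1}/\Psi'(0)$. This restores \eqref{e.invariant} at the price
$O(\log Q)$. Every step resets the derivative, so the constants in \eqref{e.invariant} do not
deteriorate.

\paragraph{Conclusion.}
Let $\eps'>0$. The expected price of the steps that begin before a time $N$ is at most
$$
CN\log Q\cdot\Big(\frac1L+\kappa b+\frac b{\kappa K}+q^{-1/4}+\frac{n_0}N\Big).
$$
By the order in which the parameters were chosen, this is less than $\eps'N\log Q$ for large
$N$. So, for arbitrarily large $N$, there is a block $\Phi$ of price less than $\eps'N\log Q$
that satisfies \eqref{e.invariant} at time $N$.

The directions $\Phi^{-1}(y)$ and $\Phi^{-1}(\infty)$ are uniformly transverse, and so are $y$
and $\infty$. The matrix $\Phi$ multiplies lengths in the first direction by a factor
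$\asymp Q^{N/2}$. Its determinant is $1$, so the factor in the second direction is
$\asymp Q^{-N/2}$. Choose $n$ with $\beta^n\asymp Q^{-N}$, and let $W=H^nh_1\Phi$.
Since $h_1(y)=\infty$ is the contracting direction of $H$, we have $\|W\|=O(1)$.
The product $W$ contains at least $n\asymp N\log Q$ factors $H$, and $\eps'$ is arbitrary.
This proves proposition~\ref{p.key}. \qed

\subsection{End of the proof}\label{ss.end}

Assume that $\Ent(\nu)=\infty$, and that $\Gamma=\G$ or case (c) holds. We will use the
inequality
\begin{equation}\label{e.young}
p\log(1/p)\le tp+e^{-t}\qquad(0<p\le1,\ t\in\R).
\end{equation}

We first choose probabilities $p_j>0$, $j\ge1$, and random points $\xi_j\in X$, such that
$\E\sum p_j\delta_{\xi_j}=\mu$. If $\nu$ is purely atomic, let $p_j$ be the mass of its $j$-th
atom, and draw $\xi_j$ from $\mu$ conditioned on the corresponding level set of $A$.
Otherwise take any vector $(p_j)$ of infinite entropy, and independent points $\xi_j$ of law
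$\mu$. Put $g_j=A(\xi_j)$, and let $J$ be the set of $j$ such that $g_j\ne g_i$ for all $i<j$.
Almost surely the $g_j$ are dense in the support of $\nu$, and
\begin{equation}\label{e.sample}
\sum_jp_j\log\|g_j\|<\infty,\qquad\sum_{j\in J}p_j\log(1/p_j)=\infty .
\end{equation}
For the divergence in the second case, note that $J$ almost surely contains every $j$ for which
$g_j$ is not an atom of $\nu$. These events are independent, with a fixed positive probability.

Fix $0<\eps<1$. Consider formal words $w$ in the symbols $*,1,2,\dots$. Let $n(w)$ be the number
of occurrences of $*$, and $n_j(w)$ that of $j$. Given $H\in\Gamma$, call $w$ \emph{neutral} if
substituting $H$ for $*$ and $g_j$ for $j$ gives a matrix $W$ with $\log\|W\|<\eps n(w)$.

\begin{lemma}\label{l.dual}
Almost surely, for every $H\in\Gamma$ there are finitely many neutral words $w$, with rational
weights $\pi_w>0$, such that
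$$
\sum_w\pi_wn(w)=1\qquad\text{and}\qquad\sum_w\pi_wn_j(w)\le\eps p_j\ \text{ for all }j.
$$
\end{lemma}

\begin{proof}
If $H$ is not hyperbolic, use the single word $*^n$, with $n$ large.
If $H$ is hyperbolic and we are in case (c), some $g_j$ exchanges its eigendirections. Then
$H^ng_jH^n=g_j$, and we use $*^nj*^n$.

Let $\Gamma=\G$, and suppose that the conclusion fails for $H$. Consider the vectors
$u(w)=(n_j(w)/n(w))_j$, for $w$ neutral. No convex combination of them is at most
$\frac\eps2p$ in all coordinates. Let $J_k=J\cap[1,k]$. By the separation theorem in
$\R^{J_k}$, there is $\psi^k\ge0$ with $\sum_{J_k}\psi^k_jp_j=1$ and
$\langle\psi^k,u(w)\rangle\ge\eps/2$ for all neutral words that use only indices in $J_k$.
Since $\psi_j^k\le1/p_j$, a subsequence converges pointwise to some $\psi$. We have
$\sum_J\psi_jp_j\le1$, and $\langle\psi,u(w)\rangle\ge\eps/2$ for all neutral words with indices
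in $J$.

Give the letter $g_j$, $j\in J$, the price $\phi_j=1+\psi_j+\log\|g_j\|$. Then
$\sum p_j\phi_j<\infty$. By \eqref{e.young} and \eqref{e.sample}, $\sum e^{-s\phi_j}=\infty$
for every $s$. So proposition~\ref{p.key} gives a neutral word with
$\langle\psi,u(w)\rangle<\eps/2$, a contradiction.
\end{proof}

Let $T\in\Aut(X,\mu)$, and fix an integer $M\ge1/\eps$. Draw $x$ with law $\mu$, independently
of the $\xi_j$, and apply the lemma to $H=A(T^{M-1}x)\cdots A(x)$. There are countably many
weighted lists of words, so we can choose measurably the first that works.
Read each $w$ from right to left, replacing $*$ by the string $x,Tx,\dots,T^{M-1}x$ and $j$ by
$\xi_j$. Repeat the result periodically, and let $m_w$ be the sum of the Dirac masses at the
shifts of this sequence, one for each position in the string. The measure
$$
m'=\frac{1-\eps}M\;\E\sum_w\pi_wm_w
$$
is shift-invariant. Its marginal is $(1-\eps)\mu+\mu'$, with $0\le\mu'\le\eps\mu$.
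Add constant sequences distributed according to $\eps\mu-\mu'$. We get $m\in\cM$ with
$$
m\{x_1\ne Tx_0\}\le2\eps,\qquad\LE(m)\le\eps+\eps\int\log\|A\|\,d\mu,
$$
the last inequality because the words are neutral. As $\eps\to0$, we have $m\to m_T$ and
$\LE(m)\to0$. By lemma~\ref{l.process} and semicontinuity, each set
$\{T;\ \LE(A,T)<1/k\}$ is open and dense. This proves theorem~\ref{t.main}(i). \qed

\section{Proof of theorem~\ref{t.main}(ii)}\label{s.positive}

\begin{prop}\label{p.stable}
Assume that $\Gamma$ is not a group. If $m_0\in\cM$ is ergodic and $\lambda=\LE(m_0)>0$, then
$\LE>0$ on a neighborhood of $m_0$.
\end{prop}

\begin{proof}[Proof of theorem~\ref{t.main}(ii)]
By \S~\ref{ss.process} we may assume that $\Gamma$ is not elementary. A non-elementary closed
proper subgroup of $\G$ is discrete, so it satisfies $\sum\|g\|^{-3}<\infty$.
If $\Gamma$ were such a group, \eqref{e.young} would give $\Ent(\nu)<\infty$.
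So $\Gamma$ is not a group.

Given $T$, consider the stationary Markov chain on $X$ that applies $T$ with probability
$1-\eps$, and otherwise restarts at a point of law $\mu$. Its law $m_0$ is ergodic, and tends to
$m_T$ as $\eps\to0$. The matrix products between restarts are independent, and their common law
dominates $\eps\nu$. So $\LE(m_0)>0$, by Furstenberg's theorem.
We conclude by proposition~\ref{p.stable} and lemma~\ref{l.process}.
\end{proof}

The idea behind the proposition is this. For the exponent to collapse, a typical path in the
hyperbolic plane $\HH$ must be retraced backwards by another typical path. By ergodicity this
can be repeated, and too many paths accumulate along one geodesic.

\begin{proof}[Proof of proposition~\ref{p.stable}]
We identify $g$ with $-g$. Let $o\in\HH$ be the point with $d(o,go)=2\log\|g\|$.
We push the measures in $\cM$ to $\Gamma^\Z$ by $\omega_n=A(x_{-n})$; this operation is
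continuous, by Lusin's theorem. Define $\omega(n)$, for $n\in\Z$, by $\omega(0)=\id$ and
$\omega(n)=\omega(n-1)\omega_n$.

By Oseledets' theorem, for $m_0$-a.e.\ $\omega$ the points $\omega(n)o$ converge to two distinct
boundary points as $n\to\pm\infty$. Let $\gamma_\omega$ be the unit speed geodesic from the
backward limit to the forward one, with $\gamma_\omega(0)$ nearest to $o$. Then
$$
\omega(a)\gamma_{\sigma^a\omega}(t)=\gamma_\omega(t+t_a),
$$
where $t_a(\omega)$ is a Birkhoff sum of $t_1$, and $|t_1|\le d(o,\omega_1o)$.
As $a\to+\infty$ we have $t_a\to+\infty$, and $|t_a|-d(o,\omega(a)o)$ is bounded in probability.
Hence $\int t_1\,dm_0=2\lambda$.

\paragraph{Step 1.}
Write $\omega\to\omega'$ if some $M\in\G$ sends $\gamma_{\omega'}$ onto $\gamma_\omega$ with the
orientation reversed, and
$$
\omega(a)^{-1}M\omega'(b)\in\Gamma\qquad\text{for all }a,b\in\Z.
$$
The relation is unaffected by shifting $\omega$ or $\omega'$. We claim that there is a set of
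full measure in which no two points are related.

Some point of the support of $\nu$ has no inverse in $\Gamma$. Let $N$ be a compact neighborhood
of it in $\Gamma$, with $N^{-1}\cap\Gamma=\varnothing$. The closed set $N\Gamma$ does not contain
the identity. Call $a$ \emph{marked} for $\omega$ if $\omega_{a+1}\in N$ and
$d(\omega(a)o,\gamma_\omega)\le R$. Take $R$ large. On an invariant Borel set $\Omega_0$ of full
measure, $t_a/a\to2\lambda$ and the marked times have a fixed frequency $c>0$, in both directions.

Consider a chain $\omega^1\to\dots\to\omega^L$ in $\Omega_0$, with matrices
$M_1,\dots,M_{L-1}$. Order lexicographically by $(k,a)$ the elements
$M_1\cdots M_{k-1}\omega^k(a)$, with $a$ marked for $\omega^k$. If $g$ precedes $g'$ then
$g^{-1}g'\in N\Gamma$. So these elements are uniformly separated for a left-invariant distance.
They all send $o$ within $R$ of the geodesic $\gamma_{\omega^1}$. By a volume bound, at most $Ct$
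of the resulting points project to $\gamma_{\omega^1}([-t,t])$, with $C$ independent of $L$.
But each $k$ contributes $(c/\lambda+o(1))t$ of them, as $t\to\infty$. So $L$ is bounded.

The length of the longest chain in $\Omega_0$ that starts at $\omega$ is therefore finite.
It is shift-invariant, and it is measurable because its superlevel sets are analytic. So it is
constant on a set $\Omega_1$ of full measure. It decreases strictly along the relation, so no two
points of $\Omega_1$ are related.

\paragraph{Step 2.}
Choose a compact set $K\subset\Omega_1$ with $\int_{K^c}|t_1|\,dm_0<\lambda/10$, on which
$\gamma_\omega$ is continuous in $\omega$ and $|t_1|$ is bounded, say by $\tau$.
Let $V_\omega=\{\dot\gamma_\omega(t);\ |t|\le\tau\}$, a subset of the unit tangent bundle
$T^1\HH$ with its usual metric. For $\delta>0$ and $\zeta\in\Gamma^\Z$ put
$$
V(\zeta)=\bigcup\big\{\zeta(a)V_\omega;\ a\in\Z,\ \omega\in K,\
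\mathrm{dist}(\sigma^a\zeta,\omega)<\delta\big\}.
$$
We claim that, for some $\delta\in(0,1)$, we have $d(V(\zeta),-V(\zeta))\ge\delta$ for all $\zeta$.

If not, by shifting and compactness, we find $\zeta^j\to\omega\in K$ and $n_j\ge0$ such that
$\sigma^{n_j}\zeta^j\to\omega'\in K$ and $\zeta^j(n_j)\to M$, where $MV_{\omega'}$ meets
$-V_\omega$. Thus $M$ sends $\gamma_{\omega'}$ onto $\gamma_\omega$ reversed.
If $n_j=n$ infinitely often, then $\omega'=\sigma^n\omega$ and $M=\omega(n)$, which preserves the
orientation. So $n_j\to\infty$. But then $\omega(a)^{-1}M\omega'(b)$ is the limit of
$\zeta^j(a)^{-1}\zeta^j(n_j+b)\in\Gamma$. Hence $\omega$ is related to $\omega'$, contrary to
step~1.

\paragraph{Step 3.}
We now use a quasimorphism construction, in the spirit of \cite{BG}. Given $\zeta$, let
$f(v)=\max(0,1-d(v,V(\zeta))/\delta)$ and $\psi(v)=f(v)-f(-v)$. The function $\psi$ is odd and
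$2/\delta$-Lipschitz, and $|\psi|\le1$. Moreover $\psi\ge0.9$ within $\delta/20$ of $V(\zeta)$.

The integral of $\psi$ along the oriented boundary of a geodesic triangle is $O(1/\delta)$.
Indeed, the inscribed circle cuts the boundary into three pairs of segments of equal length. In
each pair, the tangent vectors at distance $t$ from the circle are opposite up to $O(e^{-t})$.

Let $d_k(\zeta)=d(o,\zeta(k)o)$. Let $G_k(\zeta)$ be the length of the part of the segment
$[o,\zeta(k)o]$ whose tangent vectors are at distance less than $\delta/20$ from $V(\zeta)$.
The integral of $\psi$ along this segment is at least $1.9\,G_k-d_k$.
Triangulate the polygon with vertices $\zeta(jk)o$, $0\le j\le n$. Since
$V(\zeta)=\zeta(a)V(\sigma^a\zeta)$, we obtain
$$
d_{nk}(\zeta)\ge\sum_{j<n}(1.9\,G_k-d_k)(\sigma^{jk}\zeta)-Cn/\delta .
$$
Hence, for every $m\in\cM$,
\begin{equation}\label{e.lower}
2k\,\LE(m)\ge\int(1.9\,G_k-d_k)\,dm-C/\delta .
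\end{equation}
The function $G_k$ is defined by open conditions, so it is lower semicontinuous. Therefore the
right side of \eqref{e.lower} is lower semicontinuous in $m$.

It remains to see that it is positive at $m_0$, for large $k$. The ends of $[o,\omega(k)o]$
project to $\gamma_\omega(0)$ and $\gamma_\omega(t_k)$. So this segment follows
$\gamma_\omega([0,t_k])$ within $\delta/20$ in $T^1\HH$, except along two pieces of length
bounded in terms of $\delta$. If $\sigma^a\omega\in K$, the tangent vectors of $\gamma_\omega$
between $t_a$ and $t_{a+1}$ lie in $V(\omega)$. Thus
$$
G_k(\omega)\ge t_k-\sum_{0\le a<k,\ \sigma^a\omega\notin K}|t_1(\sigma^a\omega)|-C(\delta).
$$
So $\int G_k\,dm_0\ge1.9\lambda k-C(\delta)$, while $\int d_k\,dm_0=2\lambda k+o(k)$.
\end{proof}

\section{The discrete case}\label{s.discrete}

\subsection{Cancellation is bounded by code length}

Let $(A_a)_{a\in\cA}$ be a countable family in $\G$. For a word $w=a_1\dots a_n$ in the symbols
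of $\cA$, put $|w|=n$ and $w_\theta=R_\theta A_{a_n}\cdots R_\theta A_{a_1}$.
A \emph{code length} is a function $\ell\ge0$ on words such that
$$
\ell(uv)\ge\ell(u)+\ell(v)\qquad\text{and}\qquad\sum_we^{-\ell(w)}<\infty .
$$

\begin{prop}\label{p.code}
Let countably many code lengths be given. For every $\theta$ outside a set of Hausdorff dimension
zero there is $K$ with the following property. For each given $\ell$ and each $\eps>0$ there is
$C$ such that every concatenation $w=u_1\cdots u_r$ of non-empty words satisfies
\begin{equation}\label{e.code}
\log\|w_\theta\|\ge\sum_{i=1}^r\log\|(u_i)_\theta\|-K\ell(w)-\eps|w|-Cr .
\end{equation}
\end{prop}

As in \cite{AR}, the basic fact is monotonicity in $\theta$. If one pays for the number of words
separately at each scale, one loses a logarithm. In step~2 below we pay for it only once, by
carrying a single partition function through all the scales.

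\begin{proof}
The exceptional set is a Borel subset of $\R/\pi\Z$. By Frostman's lemma, it suffices to take a
probability $\eta$ with $\eta(J)\le C|J|^\alpha$ for all intervals $J$, where $\alpha>0$, and to
prove \eqref{e.code} for one $\ell$ and $\eta$-a.e.\ $\theta$, with $K$ depending only on $\alpha$.

\paragraph{Step 1: roots.}
Let $w$ have length $n\ge1$, and let $v,v'$ be unit vectors. Lift the action of each $A_a$ on
$\P^1=\R/\pi\Z$ to $\R$. The resulting lift of $w_\theta$ is strictly increasing in $\theta$, and
increases by $n\pi$ when $\theta$ increases by $\pi$. So $\langle w_\theta v,v'\rangle$ has
exactly $n$ roots $\theta_1,\dots,\theta_n$ in $\R/\pi\Z$.

In complex notation $A_az=\alpha_az+\beta_a\bar z$, with
$|\alpha_a|=\frac12(\|A_a\|+\|A_a\|^{-1})$. The function
$e^{in\theta}\langle w_\theta v,v'\rangle$ is a polynomial of degree $n$ in $e^{2i\theta}$.
Computing its leading coefficient, we find
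\begin{equation}\label{e.product}
|\langle w_\theta v,v'\rangle|
=\frac{\|A_{a_1}v\|}{2|\alpha_{a_1}|}\ \prod_{i=1}^n|\alpha_{a_i}|\
\prod_{i=1}^n|2\sin(\theta-\theta_i)| .
\end{equation}
The first factor is at most $1$. It is at least $1/2$ if $v$ is most expanded by $A_{a_1}$.
For each $w$, fix such a $v$ and any $v'$, and let $Z_w$ be the set of roots.

Let $\tau_w(\theta)$ be the image of $0$ under the lift of $w_\theta$. Then
$|\tau_{uu'}-\tau_u-\tau_{u'}|\le\pi$. For any $v,v'$, the number of roots in an interval differs
by at most $3$ from the increment of $\tau_w/\pi$ on it. So, for every interval $J$,
\begin{equation}\label{e.additive}
\#(Z_{u_1\cdots u_r}\cap J)=\sum_i\#(Z_{u_i}\cap J)+O(r),
\end{equation}
with an absolute constant. This remains true if the sets $Z_{u_i}$ are defined by other vectors.

\paragraph{Step 2: resonances.}
Fix an integer $L\ge\max(2,4/\alpha)$, and put $t_j=L^j$ and $s=\alpha/12$.
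Cut $\R/\pi\Z$ into $2^{t_j}$ equal dyadic intervals, said to be of \emph{level $j$}.
Let $J_j(\theta)$ be the union of the one that contains $\theta$ with its two neighbors.
Call $u$ \emph{$j$-resonant} if $|u|\le t_j^2$ and $Z_u$ meets $J_j(\theta)$.
Let $N_j(w)$ be the largest number of disjoint $j$-resonant subwords of $w$ (a subword consists of
consecutive letters). Clearly $N_j(uu')\le N_j(u)+N_j(u')+1$.

We claim that for $\eta$-a.e.\ $\theta$ there are $j_0$ and $C$ such that
\begin{equation}\label{e.resonance}
s\sum_{j>j_0}t_jN_j(w)\le\ell(w)+C\qquad\text{for all }w.
\end{equation}
Fix $j_0$, and define for $j\ge j_0$
$$
P_j(w)=\exp\Big(-\ell(w)+s\sum_{j_0<i\le j}t_iN_i(w)\Big),\qquad Y_j=\sum_wP_j(w),
$$
the empty word being included. These are constant on the intervals of level $j$, and
$Y_{j_0}=Y:=\sum e^{-\ell(w)}$. Let $X_j$ be $e^{2st_{j+1}}$ times the sum of $P_j(w)$ over the
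words that end with a $(j+1)$-resonant subword.

A word with $N_{j+1}(w)=r$ can be written $w_1\cdots w_rw'$, where each $w_i$ ends with such a
subword. Since $\sum_{i\le j+1}t_i\le2t_{j+1}$, we have
$P_{j+1}(w)\le P_j(w')\prod_i\big(e^{2st_{j+1}}P_j(w_i)\big)$. Therefore
\begin{equation}\label{e.renewal}
Y_{j+1}\le Y_j\sum_{r\ge0}X_j^r .
\end{equation}

The suffixes of length at most $t_{j+1}^2$ of a given word have at most $t_{j+1}^4$ roots in all.
So the word contributes to $X_j$ only for a set of $\theta$ of measure at most
$Ct_{j+1}^42^{-\alpha t_{j+1}}$. On each interval of level $j$ where $Y_j<\infty$, the probability
vector $P_j/Y_j$ is constant. Summing over these intervals,
$$
\int_{\{Y_j<\infty\}}\frac{X_j}{Y_j}\,d\eta
\le C\,2^{t_j}e^{2st_{j+1}}t_{j+1}^4\,2^{-\alpha t_{j+1}}
\le C\,t_{j+1}^4\,2^{-\alpha t_{j+1}/2}.
$$
By Markov's inequality, outside a set whose measure tends to $0$ as $j_0\to\infty$, we have
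$X_j\le2^{-j}Y_j$ for all $j\ge j_0$. If $j_0$ is large, \eqref{e.renewal} then gives by induction
$$
Y_j\le Y\prod_{i\ge j_0}(1-2^{1-i}Y)^{-1}\le2Y .
$$
So $P_j(w)\le2Y$ for all $j$ and $w$, which is \eqref{e.resonance}.

\paragraph{Step 3: conclusion.}
Fix $\theta$ satisfying \eqref{e.resonance}; we are free to increase $j_0$. We have
\begin{equation}\label{e.count}
\#(Z_w\cap J_j(\theta))=O\big(N_j(w)+|w|/t_j^2\big),
\end{equation}
with an absolute constant. Indeed, if $|w|\le t_j^2$ and $N_j(w)=0$, the left side is zero.
Otherwise cut $w$ into $\lceil|w|/t_j^2\rceil$ pieces of length at most $t_j^2$. From each piece,
remove repeatedly the shortest resonant prefix, and detach the last letter of that prefix.
This writes $w$ as a concatenation of $O(N_j(w)+|w|/t_j^2)$ words, each with at most one root in
$J_j(\theta)$. Now apply \eqref{e.additive}.

Let $|x|$ denote the distance to $0$ in $\R/\pi\Z$, and put $\delta=\pi2^{-t_{j_0+1}}$.
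By \eqref{e.count} and \eqref{e.resonance}, if $j_0$ is large,
\begin{equation}\label{e.near}
\sum_{\theta'\in Z_w}\log^+\frac\delta{|\theta-\theta'|}
\le\sum_{j>j_0}t_{j+1}\,\#(Z_w\cap J_j(\theta))\le K\ell(w)+\eps|w|+C,
\end{equation}
where $K=O(L/s)$. The function $\chi(x)=\log(2\sin\max(|x|,\delta))$ satisfies
$$
0\le\chi(x)-\log|2\sin x|\le\log^+(\delta/|x|).
$$
By \eqref{e.product} and \eqref{e.near},
$$
\log\|w_\theta\|\ge\sum_i\log|\alpha_{a_i}|+\sum_{\theta'\in Z_w}\chi(\theta-\theta')
-K\ell(w)-\eps|w|-C .
$$
For each $u_i$ choose vectors $v,v'$ that realize the norm of $(u_i)_\theta$. Since $\chi$ has
bounded variation, \eqref{e.additive} allows us to replace $Z_w$ by the corresponding roots of the
words $u_i$, with an error at most $Cr$. By \eqref{e.product}, the terms that belong to $u_i$ then
add up to at least $\log\|(u_i)_\theta\|$.
\end{proof}

\subsection{Proof of theorem~\ref{t.finite}}

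Let $A_a$ be the atoms of $\nu$ and $p_a$ their masses. Choose a rational $\eps\in(0,1)$, an
integer $M$, a finite set $\cA_0\subset\cA$ and a map $f\colon\cA_0^M\to\cA_0$.
Call position $i$ of a word \emph{unpredicted} if $a_i\notin\cA_0$, or if $i>M$ and
$f(a_{i-M},\dots,a_{i-1})$ is undefined or differs from $a_i$. Put
$$
\ell(w)=\eps|w|+\sum_{i\text{ unpredicted}}\log\frac2{\eps p_{a_i}} .
$$
This function is superadditive, and
$\sum_{|w|=n}e^{-\ell(w)}\le(|\cA_0|+1)^Me^{-\eps n}(1+\eps/2)^n$.
So we have defined countably many code lengths. Let $\theta$ and $K$ be as in
proposition~\ref{p.code}. From now on exponents refer to $R_\theta A$.

Let $T$ have zero entropy. Then $A(x)$ is determined by $A(T^{-1}x),A(T^{-2}x),\dots$.
So we can choose $M$, $\cA_0$ and $f$ so that a position $i>M$ is unpredicted with arbitrarily
small probability. Since $\sum p_a\log(1/p_a)<\infty$, for any given $\eps$ we can arrange that the
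expected contribution of such a position to $\ell$ is less than $2\eps$.
This persists for all $S$ near $T$.
Apply \eqref{e.code} to the word read along an $S$-orbit of length $rk$, cut into $r$ pieces of
length $k$. Integrating and letting $r\to\infty$, we get
$$
\LE(m_S)\ge\Lambda_k(m_S)-(2K+1)\eps-C/k .
$$
Let $S\to T$, then $k\to\infty$, then $\eps\to0$. This gives lower semicontinuity at $T$, and hence
continuity.

Now assume that $w_\theta$ is hyperbolic for some $w=a_1\dots a_n$. Periodic automorphisms are
dense \cite{H}. Given one, take disjoint sets $E_i\subset\{A=A_{a_i}\}$ of the same tiny measure.
On the union of their orbits, replace the dynamics by a periodic map that permutes the $E_i$
cyclically and fixes the other points. We obtain a dense set of automorphisms with zero entropy
and positive exponent. By continuity, the exponent is positive near each of them. \qed

\subsection{Proof of theorem~\ref{t.conj}}

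Put $\rho=\rho(H)$. Apply proposition~\ref{p.code} to $A_a=BH^a$, $a\ge0$, and to
$\ell(w)=\sum_i2\log(a_i+2)$. This is a code length because $\sum_a(a+2)^{-2}<1$.
If $W$ is as in the statement, then $RW=w_\theta$, where $|w|=k+1$ and $\sum a_i=n$.
Use \eqref{e.code} with single letters as the $u_i$. Since
$2K\log(a+2)\le\frac a2\log\rho+C$, we get
\begin{equation}\label{e.half}
\|W\|\ge C^{-k-1}\rho^{n/2}.
\end{equation}
This already proves the conjecture. We now improve the rate.

We may assume that $k\ge1$ and, after a change of basis, that $H$ is diagonal. Let $\kappa>0$ be
small. A \emph{cut} is a place between two consecutive factors of $W$, or one of its two ends.
Call it \emph{good} if for every $j$, on either side, the $j$ adjacent factors include at most
$\kappa j$ factors $R$, whenever there are $j$ factors on that side.
By a greedy covering argument, at most $2k/\kappa$ cuts are not good.

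Let $U_j$ be the product of the $j$ factors to the left of a good cut. By \eqref{e.half},
$\|U_j\|\ge C^{-1}\rho^{j/4}$. Also $U_j=H^j$ for $j<1/\kappa$. The most expanded directions of
$U_j$ and $U_{j+1}$ make an angle $O(\|U_j\|^{-2})$. So, if $\kappa$ is small, they are all close to
the expanding direction of $H$. The same holds for the transposes of the products $V_j$ to the
right of the cut. Hence $\|U_jV_{j'}\|\ge\frac12\|U_j\|\,\|V_{j'}\|$ for all $j,j'$.

Split $W$ successively at the first and last cut of each maximal run of consecutive good cuts.
There are $O(k/\kappa)$ splittings, and each costs at most a factor $2$. The pieces inside the runs
are powers of $H$, and they contain all but $O(k/\kappa)$ of the factors. The other pieces have norm
at least $1$. So $\|W\|\ge C^{-k}\rho^n$, for a new $C$.
The last assertion of the theorem follows from Fubini's theorem. \qed

\section{Applying theorems~\ref{t.main} and~\ref{t.finite}}\label{s.apply}

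\begin{proof}[Proof of corollary~\ref{c.lip}]
The case of constant $A$ is clear. Assume that $A$ is not constant and has no invariant interval.
The derivative of a Lipschitz map vanishes almost everywhere on each level set. So $\nu$ is not
purely atomic.

A compact connected subset of $\G$ without an invariant interval has an elliptic product
\cite[lemma~3.5]{BF}. We apply this to $A(X)$. If that product has finite order, then the identity
belongs to some product set $A(X)^n$, which is connected and has more than one point. So, whatever
the order, the semigroup generated by $A(X)$ accumulates at the identity.
By Jacques and Short \cite[theorem~1.8]{JS}, a semigroup of M\"obius maps with this property is
elementary, or maps a closed interval into itself, or is dense. Case (b) is excluded, so
$\lambda(\nu)=0$ or $\Gamma=\G$. Theorem~\ref{t.main}(i) applies.

For the counterexample, let $c\colon[0,1]\to[0,1]$ be the Cantor function of the symmetric Cantor
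set of dimension $\alpha$. It is $\alpha$-H\"older, and its distribution is purely atomic with finite
entropy. Take $A(x)=R_\theta\,\mathrm{diag}(e^{c(x)},e^{-c(x)})$, with $\theta\ne0$ small and not
exceptional for theorem~\ref{t.finite}. There is no invariant interval, since $A(0)$ is elliptic.
But $A$ has hyperbolic essential values, so the exponent is positive on an open and dense set.
\end{proof}

\appendix
\section{Appendices}

\subsection{Prescribing the image of a vector}

\begin{lemma}\label{l.vector}
Let $H$ be a hyperbolic letter of an alphabet $\Sigma$, with unit expanding eigenvector $e$.
There is $C$ such that, for $0<\eta<1/2$, $\tau\ge\eta^{-C}$ and every unit vector $v$, some word $W$
of price $O(\log\tau)$ satisfies $Wv=\pm\tau(e+O(\eta))$.
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small, $H=\pm\mathrm{diag}(\rho^{-1},\rho)$ and $e=(0,1)$. We ignore signs.
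Apply lemma~\ref{l.steer}, with $M=\id$ and $r=\eta$, to $\Sigma$ and to its transpose.
For $s,t\in[-1,0]$ we get words $B_t$ in $\Sigma$, and $D_s$ in the transposed alphabet, of price
$O(\log(1/\eta))$, such that
$$
B_te=b_t\,(\exp t+O(\eta),1),\qquad D_se=d_s\,(\exp s+O(\eta),1),\qquad b_t\asymp d_s\asymp\eta^{-1/2}.
$$
They can be chosen piecewise constant in $s$ and $t$. Then $D_s^{\top}B_t$ is a word in $\Sigma$, and
$$
\log\langle D_s^{\top}B_te,e\rangle=\log(1/\eta)+Z(s,t)+O(\eta),
$$
where $Z(s,t)=\log(\eta\,d_sb_t)+\log(1+\exp(s+t))$ is bounded independently of $\eta$.

Let $s$ and $t$ be independent and uniform. Then $\E\exp(i\xi Z)$ has the form
$\iint f(s)g(t)k(s+t)\,ds\,dt$, where $\|f\|_2=\|g\|_2=1$ and
$k(u)=(1+\exp u)^{i\xi}\,1_{[-2,0]}(u)$. By Plancherel's formula it is at most $\sup|\hat k|$ in
modulus. This is $O(|\xi|^{-1/2})$, by van der Corput's second derivative test.
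So a sum of five independent copies of $Z$ has a Lipschitz density with bounded support, all bounds
being independent of $\eta$. Its support thus contains an interval of length bounded below.
Hence, for some $m$ independent of $\eta$, the sums of $m$ values of $Z$ are dense in an interval $J$
of length $\log\rho$, contained in a fixed bounded set.

Choose $W_0$, from a fixed finite set of words, with $|\langle W_0v,e\rangle|\asymp1$. Let
$W_1,\dots,W_m$ be words of the form $D_s^{\top}B_t$, and put
$$
W=H^{n'}W_mH^nW_{m-1}\cdots H^nW_1H^nW_0,\qquad n'\ge n .
$$
The matrix $\rho^{-n}H^n$ is within $\rho^{-2n}$ of the orthogonal projection onto $e$, and
$\|W_i\|\le\eta^{-O(1)}$. So, if $n$ is a large enough constant times $\log(1/\eta)$,
$$
Wv=\rho^{n'+mn}\,\langle W_0v,e\rangle\prod_{i=1}^m\langle W_ie,e\rangle\cdot(e+O(\eta)).
$$
We want the scalar factor to be $\tau(1+O(\eta))$. This prescribes the sum of the $m$ values of $Z$,
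up to $O(\eta)$. Since $\tau\ge\eta^{-C}$, we can choose $n'\ge n$, with $n'=O(\log\tau)$, so that the
prescribed value lies in $J$. Then we choose the $W_i$.
\end{proof}

\subsection{Large subsets with separated scales}

This is an elementary variant of the metric Ramsey theorem of \cite{BLMN}.

\begin{lemma}\label{l.ramsey}
Let $E\subset\R^3$ have $N$ points, let $q\ge2\log_2N+5$, and let $Q=q^L$. There are $F\subset E$ with
$|F|\ge N^{1/(6L)}$, a coordinate $j$ and a number $a>0$, such that any distinct $x,y\in F$ satisfy,
for some integer $l$,
$$
aQ^{-l}\le|x_j-y_j|\le\|x-y\|_\infty\le q^2aQ^{-l}.
$$
\end{lemma}

\begin{proof}
Let $\Delta$ be the diameter of $E$ in the sup norm, and $j$ a coordinate that realizes it.
Put $k=\lceil\log_2N\rceil+1$, and cut the range of this coordinate into $2k+1\le q$ equal slabs.
By symmetry we may assume that the first $k$ slabs contain at most half of the points. The number of
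points in the first $i$ slabs cannot more than double at each of $i=2,\dots,k$. So some slab, with
$n_0$ points, has $n_1\ge1$ points on one side and $n_2\ge1$ on the other, where
$n_0\le\min(n_1,n_2)$. Then $\sqrt{n_1}+\sqrt{n_2}\ge\sqrt{n_0+n_1+n_2}$.
Discard this slab, and repeat on each side.

We obtain a binary tree with at least $\sqrt N$ leaves. Each internal node carries a pair $(\Delta,j)$,
and two leaves that separate at this node satisfy
$\Delta/q\le|x_j-y_j|\le\|x-y\|_\infty\le\Delta$.
Color the node by $j$ and by $\lceil\log_q\Delta\rceil\bmod L$. For each of the $3L$ colors $c$, let
$N_c$ be the largest size of a set of leaves that separate only at nodes of color $c$.
When two trees are joined at a node, $N_c$ adds up for the color of that node, and is the maximum of the
two values for the other colors. By induction, $\prod_cN_c$ is at least the number of leaves.
Some color therefore provides the set $F$.
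\end{proof}

\end{document}
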